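# Multi-agent Path Planning and Minimum Cuts: A Short Proof of the $n+\ell-1$ Bound

Claude

*Autonomous unpublished manuscript*

*Abstract*— Yu and LaValle proved that $n$ interchangeable agents on a connected graph can be brought to $n$ goals without collision in $n+\ell-1$ steps, where $\ell$ is the greatest distance from a start to a goal, and that this bound is tight. The existing proofs select a set of shortest paths, study how the paths intersect, and then schedule them. This paper gives a proof in which no schedule is constructed. We show that a single agent can evade any $n-1$ blocked nodes of a time-expanded network by choosing its departure time, and then apply Menger's theorem. The resulting solution has minimum total distance and can be computed in $O(nVE)$ time on a graph with $V$ vertices and $E$ edges.

## I. INTRODUCTION

Suppose that a lone agent has five time steps in which to walk along the path $s,u,v,g$. An adversary announces two blockades, each closing $u$ or $v$ at one instant. The agent can always get through: it has the three timetables of Fig. 1, and a blockade spoils at most one of them. No coordination is involved in this puzzle. Yet five steps is exactly the worst case for *three* interchangeable agents whose goals lie within distance three of their starts. Can the multi-agent bound be deduced from the single-agent puzzle?

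| time | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $r_0$ | $s$ | $u$ | $v$ | $g$ | $g$ | $g$ |
| $r_1$ | $s$ | $s$ | $u$ | $v$ | $g$ | $g$ |
| $r_2$ | $s$ | $s$ | $s$ | $u$ | $v$ | $g$ |

Fig. 1. One path with three departure times. Two timetables agree only at $s$ or at $g$.

In this paper, we show that it can. The outcome is a short proof of the main theorem of Yu and LaValle [1, Theorem 17], the tight bound $n+\ell-1$ for permutation invariant multi-agent path planning, on which their polynomial time algorithms rest.

We know of two earlier proofs. The first, given in [1] and [2], starts from a path set of minimum total length. Exchange arguments show that its paths contain no opposing edges and form no directed cycle, so that some goal lies on only one path. Further exchanges put the paths in a special order, and an induction shows that agents released in this order do not collide. The second proof [3] builds an integer labeling of the vertices by a case analysis of intersecting paths, and then bounds the delays of a greedy schedule with goal switching. Other algorithms come with different guarantees, such as $n\cdot\mathrm{diam}(G)$ steps on a general graph $G$ [4] and $V-n$ steps on a tree [5].

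The tools we combine are classical. Sending flow along one path at successive times is the *temporally repeated flow* of Ford and Fulkerson [6]. Cut conditions are also the usual test of feasibility for flows over time, as in Klinz's criterion in [7]. The closest such argument that we know is due to Dutta et al. [8, Lemma 7]. They bound a minimum cut in a time-expanded graph to gather $k$ tokens at one vertex in $V+k$ rounds, in a model where vertices have unlimited storage. Our height functions are Kantorovich potentials [9], and the lowering step in Lemma 4 is the dual update of the Hungarian method [10]. The labeling in [3] is a similar potential, though it is derived there from a path set.

The contribution is the way these tools fit together. A cut with fewer than $n$ nodes leaves some start and some goal untouched at all times, and the puzzle of Fig. 1 can be played between them. This removes the path set, the exchanges, the ordering of agents, and the induction. The whole proof consists of Observation 3, Lemma 4, and Theorem 5. Its only outside ingredient is Menger's theorem, the unit capacity case of the max-flow min-cut theorem that already underlies the algorithm of [1].

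Section II states the problem, and Section III reduces it to finding disjoint paths. Section IV proves the bound and gives the algorithm. Section V draws two consequences for optimal solutions, and Section VI concludes.

## II. PERMUTATION INVARIANT MULTI-AGENT PATH PLANNING

Throughout, $G=(V,E)$ is a finite, connected, simple, undirected graph. In bounds, $V$ and $E$ also stand for the numbers of vertices and edges. We are given disjoint sets $S^+,S^-\subset V$ of *starts* and *goals*, each of size $n\ge1$, and we put

$$\ell=\max_{s\in S^+,\ g\in S^-} dist(s,g).$$

At time $0$, one agent stands on each start. In every time step, each agent either waits or moves to an adjacent vertex. Two agents *meet* if they occupy the same vertex at the same time. They collide *head-on* if they cross an edge in opposite directions in the same step.

**Problem 1** *(Permutation Invariant Multi-agent Path Planning)* Assign a different goal to each agent, and find motions with no meet or head-on collision in which each agent reaches its assigned goal and stays there from its first visit onward.

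The *finish time* of a solution is the time at which the last agent arrives. This is Problem 3 of [1]. There, $G$ is also required to be a *collision-free unit-distance graph* (CUG), a geometric condition that makes discrete solutions safe for disc shaped agents. The upper bound does not need this condition.

## III. PATH PLANNING AND CUTS

### A. Menger's Theorem

We use the directed, vertex version of the theorem [11, Theorem 9.1].

**Theorem 2** *(Menger) Let $Y$ and $Z$ be sets of nodes in a finite directed graph. Suppose that, for every set $X$ of fewer than $n$ nodes, some directed path from $Y$ to $Z$ has none of its nodes, ends included, in $X$. Then there are $n$ pairwise node disjoint directed paths from $Y$ to $Z$.*

### B. An Ascending Time-expanded Network

A *height function* is a map $h:V\to\mathbb Z$ whose values on adjacent vertices differ by at most one. Summing along a shortest path gives

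$$h(v)-h(u)\le dist(u,v)\qquad\text{for all }u,v\in V. \tag{1}$$

A move from $u$ to a neighbor $v$ is *ascending* if $h(v)=h(u)+1$. A path in $G$ is ascending if all of its moves are.

The network $\mathcal N(h,T)$ has a node $(v,t)$ for each $v\in V$ and $t\in\{0,\dots,T\}$. It has an arc from $(u,t)$ to $(v,t+1)$ whenever $v=u$ or the move from $u$ to $v$ is ascending. A *route* is a directed path from $S^+\times\{0\}$ to $S^-\times\{T\}$.

**Observation 3** *Any $n$ node disjoint routes in $\mathcal N(h,T)$ give a solution to Problem 1 with finish time at most $T$.*

PROOF. The routes begin at $n$ different starts and end at $n$ different goals. Let each agent follow the route from its start and stand still after time $T$. Disjointness excludes meets. Every move raises $h$, so no edge is crossed in both directions, and no agent returns to a vertex that it has left. In particular, no agent leaves its assigned goal. □

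## IV. A TIGHT BOUND ON THE FINISH TIME

It remains to choose $h$. Define

$$gain(h)=\sum_{g\in S^-}h(g)-\sum_{s\in S^+}h(s).$$

Constant maps are height functions, and by (1) every gain is an integer no larger than $n\ell$. Hence some height function has maximum gain. We need just one property of such a function.

**Lemma 4** *Let $h$ have maximum gain, and let $M\subset V$ with $|M|<n$. Then some ascending path begins in $S^+\setminus M$ and ends in $S^-\setminus M$. (Its inner vertices may lie in $M$.)*

PROOF. Let $R$ consist of $S^+\setminus M$ and all vertices reachable from this set by ascending paths. Lower $h$ by one on $R$. For an edge $(u,v)$ with $u\in R$ and $v\notin R$, the move from $u$ to $v$ was not ascending, so $h(v)-h(u)$ was $-1$ or $0$ and becomes $0$ or $1$. On all other edges the difference is unchanged. The result is therefore a height function.

Its gain is $gain(h)+|S^+\cap R|-|S^-\cap R|$, so maximality gives the first inequality in

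$$|S^-\cap R|\ \ge\ |S^+\cap R|\ \ge\ n-|S^+\cap M|\ >\ |S^-\cap M|.$$

The second holds because $R\supseteq S^+\setminus M$, and the third because $S^+$ and $S^-$ are disjoint and $|M|<n$. Thus $R$ contains a goal outside $M$. □

**Theorem 5** *Every instance of Problem 1 has a solution with finish time at most $n+\ell-1$. For all $n\ge1$ and $\ell\ge2$, some instance on a CUG has no faster solution.*

PROOF.

(Necessity) We use the example of [1]. Take a path $c_1,\dots,c_{\ell-1}$, attach the $n$ starts as leaves to $c_1$, and attach the $n$ goals as leaves to $c_{\ell-1}$. Every start is at distance $\ell$ from every goal. The tree is a CUG when each edge is drawn as a unit segment parallel to its own coordinate axis. All $n$ agents must visit $c_1$, at different positive times, so one of them is there at time $n$ or later. That agent needs $\ell-1$ further steps.

(Sufficiency) Let $h$ have maximum gain and let $T=n+\ell-1$. By Theorem 2 and Observation 3, it suffices to find a route in $\mathcal N(h,T)$ that avoids a given set $X$ of fewer than $n$ nodes.

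Apply Lemma 4 to $M=\{v:(v,t)\in X\text{ for some }t\}$. We obtain an ascending path $v_0,\dots,v_d$ from a start to a goal such that $X$ contains no copy of $v_0$ or $v_d$. By (1), $d=h(v_d)-h(v_0)\le\ell$.

For $k=0,\dots,n-1$, let $r_k$ be the route that waits at $v_0$ until time $k$, follows the path without pausing, and waits at $v_d$ from time $k+d\le T$ onward. A node of $X$ on $r_k$ must have the form $(v_j,k+j)$ with $0<j<d$. Since the vertices $v_j$ are distinct, this node determines $j$ and hence $k$. So each node of $X$ lies on at most one of the $n$ routes, and one of them avoids $X$. □

The restriction $\ell\ge2$ in the second claim is unavoidable: when $\ell=1$, every start is adjacent to every goal and one step suffices. As $\ell\le V-1$, we also recover the bound in the abstract of [1].

**Corollary 6** *Problem 1 always has a solution with finish time less than $n+V-1$.*

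To turn the proof into an algorithm, we only have to compute $h$.

**Theorem 7** *A solution with finish time at most $n+\ell-1$ can be found by a combinatorial algorithm in $O(nVE)$ time.*

PROOF. Breadth-first search from each start gives all distances $dist(s,v)$, $s\in S^+$, in $O(nE)$ time. In $O(n^3)$ time, the Hungarian method ([10], [11, Chapter 17]) finds a bijection $\pi:S^+\to S^-$ and integers $\alpha_s,\beta_g$ such that $\beta_g-\alpha_s\le dist(s,g)$ for all starts $s$ and goals $g$, with equality when $g=\pi(s)$. Put

$$h(v)=\min_{s\in S^+}\big(\alpha_s+dist(s,v)\big).$$

As a pointwise minimum of height functions, $h$ is a height function. It satisfies $h(s)\le\alpha_s$ and $h(g)\ge\beta_g$, so $gain(h)\ge\sum_s dist(s,\pi(s))$. By (1), no height function has larger gain.

Since $n+\ell-1<2V$ and $G$ is connected, $\mathcal N(h,n+\ell-1)$ has $O(VE)$ nodes and arcs. It contains $n$ disjoint routes by the proof of Theorem 5. With unit node capacities, the Ford-Fulkerson algorithm [6] finds them in $n$ augmentations, each taking $O(VE)$ time. Finally, $n^3\le nVE$ because $n\le V-1\le E$. □

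## V. OPTIMAL SOLUTIONS

### A. Total Distance

Yu and LaValle also show that minimum total distance can be attained within the same time bound [1, Corollary 25]. Our solution already has this property.

**Corollary 8** *The solutions obtained in Theorems 5 and 7 minimize the total number of moves over all solutions to Problem 1.*

PROOF. Any solution raises the sum of the agents' heights by $gain(h)$, and one move raises it by at most one. In our solutions, every move raises it by exactly one. □

### B. Finish Time

Later work often lets an agent leave its goal and come back, and counts only its final arrival (see, e.g., [12]). Under this convention the proof needs no height function, and $\ell$ can be replaced by the bottleneck distance

$$b=\min_{\pi}\ \max_{s\in S^+} dist(s,\pi(s))\ \le\ \ell,$$

where $\pi$ ranges over the bijections from $S^+$ to $S^-$.

**Theorem 9** *If agents may leave and revisit their goals, the minimum finish time lies between $b$ and $n+b-1$.*

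PROOF. In any solution some agent makes at least $b$ moves. For the upper bound, let $\pi$ attain $b$. Build the time-expanded network with $T=n+b-1$, now allowing every move of $G$. Given a set $X$ of fewer than $n$ nodes, define $M$ as before. The $n$ pairs $\{s,\pi(s)\}$ are disjoint, so one of them misses $M$. Join this pair by a shortest path, which has length at most $b$. The last paragraph of the proof of Theorem 5 gives a route avoiding $X$, and Theorem 2 gives $n$ disjoint routes.

If two agents following these routes collide head-on, let both wait during that step and exchange the remainders of their routes. This preserves the set of occupied vertices at every time and saves two moves. After finitely many repetitions, no collision remains. □

## VI. CONCLUSION AND OPEN PROBLEMS

We have derived the bound $n+\ell-1$, together with distance optimality, from one height function and a count of departure times. The count accounts for both terms: $\ell$ steps pay for the walk, and $n-1$ more provide more departure times than a small cut can spoil.

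The argument uses Menger's theorem and so depends on all agents being interchangeable. It would be interesting to find natural conditions under which a similar count bounds the finish time when the agents form a few teams, each with its own goals.
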